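\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\ctor}{(\C^\times)^2}
\newcommand{\rtor}{(\R^\times)^2}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\larea}{\operatorname{Area}_{\operatorname{Log}}}
\newcommand{\lrot}{\operatorname{Rot}_{\operatorname{Log}}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ntrop}{N^{\partial,\operatorname{trop}}}
\newcommand{\ftrop}{F^{\operatorname{trop}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem*{thmplane}{Theorem 2}
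\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title[Refined enumeration by the degree of a map]
{Refined enumeration of real plane curves by the degree of a map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhalkin proved that the signed count of real rational curves through
points on the boundary of a toric surface, refined by the quantum index,
does not depend on the points and is given by a Block--G\"ottsche
polynomial. We give a short proof. The count is the degree of an explicit
map on configurations of points on a line, and this map stays within
bounded distance of a piecewise linear one. Stable maps, wall-crossing
and the correspondence theorem are not used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The quantum index}
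Drawn on logarithmic paper, a general real line encloses a region of area
$\pi^2/2$, see \cite{Pa}. Mikhalkin \cite{Mi17} found that this is an
instance of a general law. If a real curve divides its complexification,
and meets the coordinate axes only in real or purely imaginary points,
then its logarithmic image encloses the signed area $k\pi^2$ with
$k\in\frac12\Z$. He called $k$ the quantum index of the curve.

\subsection{Refined enumeration in the plane}
The main result of \cite{Mi17} puts this index to work. Fix a
configuration $\PP$ of $3d$ points on the boundary of the positive
quadrant of $\rp^2$, with $d$ points on each axis, subject to the Menelaus
condition. Consider the oriented real rational curves of degree $d$ whose
image under coordinatewise squaring contains $\PP$. Give each of them the
weight $\pm\frac14q^k$, with the sign \eqref{sigma}, and let $R_d(\PP)$ be
the total weight. Let $\ntrop_d$ be the corresponding count of tropical
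curves with the multiplicities of Block and G\"ottsche \cite{BG}.

\begin{thmplane}[special case for $\rp^2$]
For generic $\PP$ the polynomial $R_d(\PP)$ does not depend on $\PP$, and
$$R_d(\PP)=(q^{\frac12}-q^{-\frac12})^{3d-2}\ntrop_d.$$
\end{thmplane}

The full statement, for any toric surface and with purely imaginary
intersections allowed, is in Section \ref{s-enum}. It contains Theorems 5
and 7 of \cite{Mi17} (in the numbering of the arXiv version).

The original proof compactifies the space of curves by stable maps,
orients it through spaces of sections of rank 2 bundles, and examines the
reducible curves met by a path of configurations. It then computes the
invariant by the correspondence theorem \cite{Mi05}. Itenberg and Shustin
\cite{IS} generalize the invariance, also by examining walls. Blomme
computes the invariants with non-real points by a real correspondence
theorem \cite{Bl1,Bl2}. Closest to us is his higher-dimensional version
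\cite{Bl3}. There the curves are sorted by the cyclic order of their
boundary points, and the sign is defined by the Jacobian of the evaluation
map. The proof again goes through walls and a correspondence theorem.

Our argument runs as follows. Put one boundary point of the curve at
$t=\infty$ and the others at $a_1<\dots<a_N$. In the variables
$h_g=\log(a_{g+1}-a_g)$ the evaluation map is
\begin{equation}\label{intro}
h\mapsto\Big(\sum_{j\le g<l}\omega_{jl}
\log(e^{h_j}+\dots+e^{h_{l-1}})\Big)_{g=1,\dots,N-1}
\end{equation}
for certain integers $\omega_{jl}$. Its Jacobian is a Bezoutian, so
Hermite's theorem identifies the sign of a curve with the local degree.
The map is proper off finitely many hyperplanes \emph{through the origin}.
Hence a value can be sent to infinity along its ray without meeting any
wall. There the degree is unchanged when $\log\sum e^h$ is replaced by
$\max h$, and the degree of the resulting piecewise linear map is a sum
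over trees. This sum is constant because a small change of $\omega$ makes
the piecewise linear map proper everywhere. Purely imaginary points are
then removed one pair at a time, by counting the ends of a compact
1-manifold.

Several ingredients are borrowed. That the sign is a local degree is
proved differently in \cite{Mi17}. The product parameterization, a formula
for the area of a rational curve and the corrected index \eqref{kshift}
appear in \cite{Bl2}. The passage to $\max h$ is Maslov's dequantization,
cf.\ \cite{Vi}. Clusters of points and hyperbolic angles are used as in
\cite{Ko}. Signed sums over collinear configurations, sums over planar
trees and perturbations of a skew form are familiar from the Coulomb
branch and flow tree formulas for quivers \cite{MPS,AP,AB}.

Besides the Brouwer degree, Sard's theorem and Hermite's theorem, the
proof of Theorem \ref{main} needs only that a semialgebraic set is a
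finite union of manifolds.

\section{Conventions and notations}

\subsection{Toric boundary}
We write $u\wedge w$ for the determinant of two plane vectors, and
$\Log(x,y)=(\log|x|,\log|y|)$. For $n=(n',n'')\in\Z^2$ put
$z^n=(z^{n'},z^{n''})$ and $\rho_n(x,y)=x^{-n''}y^{n'}$. Then
$$\log|\rho_n|=n\wedge\Log,\qquad \rho_n(z^w)=z^{n\wedge w}.$$

Let $\Delta$ be a convex lattice polygon with non-empty interior and
lattice perimeter $m$, and let $\C\Delta\supset\ctor$ be its toric
surface. If $n$ is the primitive outer normal to a side, then
$\rho=\rho_n$ is a coordinate on the corresponding toric divisor. A curve
with Newton polygon $\Delta$ avoids the intersections of the divisors. Its
intersection number with a divisor is the lattice length of the side. The
map $\Sq(x,y)=(x^2,y^2)$ extends to $\C\Delta$ and squares $\rho$. A point
$p$ of a divisor is called real, purely imaginary, positive or negative if
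$\rho(p)$ is.

\subsection{Oriented curves, area and rotation number}
All curves are irreducible over $\C$. A real curve $C$ is of \emph{type I}
if the real locus cuts its normalization into two halves. It is
\emph{oriented} once a half $S$ is chosen, and the real locus is then
oriented as $\partial S$. The \emph{logarithmic area} $\larea(C)$ is the
integral over $\R^2$ of the winding number of $\Log(\partial S)$.
Equivalently,
$$\larea(C)=\int_S d\log|x|\wedge d\log|y|.$$
The \emph{logarithmic rotation number} $\lrot(C)$ is the degree of the map
$\partial S\to\rp^1$ given by the tangent direction of $\Log(\partial S)$.
Here $\rp^1$ is oriented counterclockwise.

\section{Quantum indices}

\begin{thm}[Mikhalkin]\label{area}
Let $C$ be an oriented curve of type I with Newton polygon $\Delta$, all
of whose points on the toric divisors are real or purely imaginary. Then
the \emph{quantum index} $k(C)=\larea(C)/\pi^2$ lies in $\frac12\Z$.
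Moreover $|k(C)|\le\Area(\Delta)$ and $k(C)\equiv\Area(\Delta)\pmod1$.
\end{thm}

We include a proof for completeness; it is a condensed form of the
original one. For the enumeration we use only the following formula.
Consider an oriented real rational curve
\begin{equation}\label{phi}
\varphi(t)=c\prod_j(t-a_j)^{-n_j},\qquad c\in\rtor,\quad n_j\in\Z^2,
\end{equation}
with $S$ the upper half-plane. The $a_j$ are distinct, and the non-real
ones come in conjugate pairs with equal $n_j$. Let $b_j$ be the one of
$a_j,\bar a_j$ with $\Im b_j\ge0$. Put
$$\omega_{jl}=n_j\wedge n_l,\qquad
\psi_{jl}=\arg(b_l-\bar b_j)=\pi-\psi_{lj}\in[0,\pi].$$

\begin{prop}[cf.\ \cite{Bl2}]\label{kappa}
The logarithmic area of \eqref{phi} is $\pi^2\kappa(a)$, where
$$\kappa(a)=\sum_{j<l}\omega_{jl}\Big(\frac12-\frac{\psi_{jl}}\pi\Big).$$
If all $a_j$ are real, then $\kappa(a)=\frac12\sum_{a_j<a_l}\omega_{jl}$.
\end{prop}

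\section{Refined enumeration}\label{s-enum}

\subsection{The real count}
A \emph{Menelaus configuration} $\PP$ consists of $r$ positive and $s$
negative points on the toric divisors, all distinct, where each negative
point is counted twice. With this convention we require that the number of
points on each divisor be the lattice length of its side, so that
$r+2s=m$. We also require that the \emph{momenta}
$\mu(p)=\frac12\log|\rho(p)|$ add up to zero. Let $\lambda$ record the
number of negative points on each divisor. Put
$$R_\Delta(\PP)=\sum_kR_{\Delta,k}(\PP)\,q^k
=\frac14\sum_C\sigma(C)\,q^{k(C)}.$$
The last sum runs over the oriented real rational curves $C$ with Newton
polygon $\Delta$ such that $\Sq(C)\supset\PP$, and
\begin{equation}\label{sigma}
\sigma(C)=(-1)^{(m-2+\lrot(C))/2}.
\end{equation}

\begin{rmk}
The sign displayed in \cite{Mi17} is $(-1)^{(m-\lrot)/2}$. It differs from
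\eqref{sigma} by the constant $(-1)^{m-1}$, which is irrelevant for
invariance. The tropical computation in \cite{Mi17} uses the normalization
\eqref{sigma}, and needs it: the conic of index $2$ has $\lrot=-4$ and
must be counted with $+1$.
\end{rmk}

\subsection{The tropical count}
Fix non-zero vectors $n_j\in\Z^2$ with zero sum and real numbers $\mu_j$
with zero sum. We consider \emph{rational tropical curves}: metric trees
with labelled infinite leaves, mapped to $\R^2$ with constant velocity on
each edge, so that the outgoing velocities at each vertex add up to zero.
The $j$th leaf must have velocity $n_j$ and lie on the line
$\{\eta: n_j\wedge\eta=\mu_j\}$. We shall see that for generic $\mu$ there
are finitely many such curves, all trivalent. Let $m(v)$ be the absolute
value of the determinant of two velocities at a vertex $v$, and put
$$\ntrop=\sum_{\text{curves}}\ \prod_v
\frac{q^{m(v)/2}-q^{-m(v)/2}}{q^{1/2}-q^{-1/2}}.$$
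We write $\ntrop_{\Delta,\lambda}$ when there is one leaf for each point
of $\PP$. Its velocity is the primitive outer normal $n$ of the divisor
for a positive point, and $2n$ for a negative point.

\begin{thm}\label{main}
The polynomial $\ntrop_{\Delta,\lambda}$ does not depend on the generic
momenta. For a generic Menelaus configuration $\PP$ containing a positive
point,
$$R_\Delta(\PP)=
\frac{(q^{\frac12}-q^{-\frac12})^{m-s-2}}{(q^{-1}-q)^s}\,
\ntrop_{\Delta,\lambda}.$$
In particular, $R_{\Delta,k}(\PP)$ depends only on $\Delta$, $k$ and
$\lambda$.
\end{thm}

The invariance of $R_{\Delta,k}$ and the formula for $s=0$ are
Mikhalkin's. The tropical invariance is a variant of \cite{IM}. Up to
normalization, the formula for $s>0$ is Blomme's: see \cite{Bl1} for
purely imaginary points on one divisor, and \cite{Bl2} for non-real points
in general position.

\begin{rmk}
A real curve through one of the two points over a negative point passes
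through both. So if $\PP$ consists of $m$ \emph{distinct} points, as in
the wording of \cite{Mi17}, and one of them is negative, then there are no
curves and invariance is trivial. This is why negative points are counted
twice. The theorem is read in the same way in \cite{Bl1}, where a positive
point is also assumed. That assumption cannot be dropped, as the next
example shows. The example is not used in the proofs.
\end{rmk}

\begin{exa}[No invariance without positive points]
Let $\Delta$ have vertices $(\pm2,0)$, $(0,\pm2)$. Its normals $n_j$,
$j\in\Z/4$, satisfy $n_{j+2}=-n_j$ and $n_j\wedge n_{j+1}=2$. Take one
negative point, of momentum $\mu_j$, on each divisor. The curves are
$c\prod f_j^{-n_j}$ with $f_j=(t-b_j)(t-\bar b_j)$. Here $b_1b_2b_3b_4$ is
a quadrilateral in the hyperbolic plane $\Im t>0$, taken up to
$PSL_2(\R)$. At $b_j$ we have
$\rho=\rho_{n_j}(c)\,(f_{j-1}(b_j)/f_{j+1}(b_j))^2$.

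Up to a constant, $\arg f_l(b_j)=\arg\frac{b_l-b_j}{b_l-\bar b_j}$ is the
direction at $b_j$ of the geodesic to $b_l$. Also
$|f_l(b_j)|=2\Im b_j\Im b_l\sinh d_{jl}$, where $d_{jl}$ is the hyperbolic
distance. So the conditions on the quadrilateral are that all its angles
be odd multiples of $\pi/4$, and that
$$\frac{\sinh d_{23}\sinh d_{41}}{\sinh d_{12}\sinh d_{34}}
=D:=e^{(\mu_1+\mu_3)/2}.$$
Each solution admits four values of $c$. The integral of $d\Re t/\Im t$
along the side $b_jb_{j+1}$ is $\pi-2\psi_{j,j+1}$. By Proposition
\ref{kappa}, $k$ is therefore $4/\pi$ times the signed hyperbolic area.

Thus $k=0$ forces two opposite sides to cross. The two resulting triangles
have angle sums below $\pi$, so all four angles equal $\pi/4$. The
triangles are then isosceles and congruent, and indeed $k=0$. If their
legs have length $\ell$, their bases $d$ satisfy
$\tanh\frac d2=\tau/\sqrt2$ with $\tau=\tanh\ell$. Hence $D$ or $D^{-1}$
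equals
$$\Big(\frac{\sinh d}{\sinh2\ell}\Big)^2
=2\Big(\frac{1-\tau^2}{2-\tau^2}\Big)^2,$$
which decreases from $\frac12$ to $0$ on $0<\tau<1$. So $R_{\Delta,0}=0$
for $\frac12<D<2$.

For $D<\frac12$ there are exactly two solutions. They are mirror images,
and correspond to the two orientations of the same curves. These curves
are immersed. Indeed, the critical points of $f_1/f_3$ and $f_2/f_4$ are
the ends of the geodesics $b_1b_3$ and $b_2b_4$. These geodesics miss the
crossing point and are exchanged by the half-turn about it, so they have
no common end. Hence the Gauss map has algebraic degree $m-2=6$, $\lrot$
is even, and both orientations have the same sign. We get
$R_{\Delta,0}=\pm2$.
\end{exa}

\section{Proofs}

\subsection{Proof of Theorem \ref{area} and Proposition \ref{kappa}}

\begin{proof}[Proof of Theorem \ref{area}]
Let $\alpha=(\arg x,\arg y)$, with values in $(\R/\pi\Z)^2$. The real part
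of $\frac{dx}x\wedge\frac{dy}y$ vanishes on $S$, so $\larea(C)$ is the
signed area of $\alpha(S)$. Replace each point $p$ of $S\cup\partial S$
lying on a divisor by its circle or half-circle of directions. Then
$\alpha$ extends to the resulting compact surface. It sends the real arcs
to $0$. It wraps the arc added at $p$ a whole number of times around the
geodesic $\{\theta: n\wedge\theta=\arg\rho(p)\}$. As
$\arg\rho(p)\in\frac\pi2\Z$, the map $\theta\mapsto-\theta$ preserves this
geodesic and reverses its direction. So the chain $\alpha(S)$ and its
image under this map add up to a cycle. The torus has area $\pi^2$, hence
this cycle has degree $2k(C)$.

Take a generic $\theta$. Then $2k(C)$ is a signed count of the points of
$S$ over $\pm\theta$ or, by conjugation, of the points of $C$ over
$\theta$. Let $f$ define $C$, put
$g(x,y)=f(e^{i\theta_1}x,e^{i\theta_2}y)$, and let $\bar g$ have the
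conjugate coefficients. Our points are the real solutions of $g=\bar g=0$.
They are simple, since $\theta$ is a regular value and so the tangent
lines of $\{g=0\}$ at them are not real. The truncations of $g$ and
$\bar g$ to any side of $\Delta$ have no common zero in $\ctor$. Under
this condition Bernstein's theorem \cite{Be} gives exactly
$2\Area(\Delta)$ solutions in $\ctor$, counted with multiplicity. The
non-real ones come in pairs. The bound and the congruence follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kappa}]
For real $t$ we have $\Log\varphi=-\sum n_j\log|t-b_j|$. Remove from $\R$
the $\epsilon$-neighborhoods of the real $a_j$ and the set
$|t|>1/\epsilon$. This leaves gaps of length $O(\epsilon)$ in the image,
at distance $O(|\log\epsilon|)$ from the origin. So the area is the
principal value of $\frac12\int\Log\varphi\wedge d\Log\varphi$, that is,
$$\frac12\sum_{j\ne l}\omega_{jl}\,\Re\int\log(t-\bar b_j)\cdot
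\frac12\Big(\frac1{t-b_l}+\frac1{t-\bar b_l}\Big)dt.$$
Close the contour in the upper half-plane. The pole at $b_l$ contributes
$\pi i\log(b_l-\bar b_j)$, whether or not $b_l$ is real. The large
half-circle contributes
$-\int_0^\pi(|\log\epsilon|+i\vartheta)\,i\,d\vartheta+o(1)$. The real
part of the sum tends to $\frac{\pi^2}2-\pi\psi_{jl}$.
\end{proof}

\subsection{Curves as configurations of points}\label{s-conf}
Choose a positive point $p_0\in\PP$, with normal $n_0$. After a
translation by $(\R_{>0})^2$ we may assume $\mu(p_0)=0$. Label the other
points by $I=\{1,\dots,N\}$, $N=m-1$, giving each negative point two
labels $j\ne\bar j$. For a positive point put $\bar j=j$ and call $j$
\emph{real}. Let $I_+$ contain one label of each negative point. Let $n_j$
and $\mu_j$ be the normals and the momenta, and write
$n_J=\sum_{j\in J}n_j$, $\mu_J=\sum_{j\in J}\mu_j$. Since $n_I=-n_0$ is
not divisible by $2$, the set $I$ contains a real index.

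Define the real vector spaces
\begin{align*}
E&=\{a\in\C^I: a_{\bar j}=\bar a_j\}/\R(1,\dots,1),\\
E^*&=\{\zeta\in\C^I:\zeta_{\bar j}=\bar\zeta_j,\ \textstyle\sum\zeta_j=0\},
\qquad V=E^*\cap\R^I.
\end{align*}
The first two are dual under $\sum\zeta_ja_j$, and we give them dual
orientations. Let $\MM\subset E$ be given by $\Im a_j\ge0$ for $j\in I_+$
and $a_j\ne a_l$ for $l\ne j,\bar j$. On $\MM$ put
$$\rho_l=\prod_{j\ne l,\bar l}(a_l-a_j)^{\omega_{jl}},\qquad
F_l=\log|\rho_l|,\qquad\theta_l=\arg\rho_l\in\R/\pi\Z.$$
We get maps $F:\MM\to V$ and $\theta=(\theta_l)_{l\in I_+}$. Note that
$\theta_l=0$ when $a_l$ is real.

\begin{lem}\label{dict}
The curves counted by $R_\Delta(\PP)$ are the curves \eqref{phi} with
$c\in\{\pm1\}^2$, $a\in\MM$, $F(a)=\mu$ and $\theta_l(a)=\frac\pi2$ for
all $l\in I_+$. Each occurs once.
\end{lem}

\begin{proof}
A counted curve contains a point over each positive point of $\PP$ and
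both points over each negative one. This exhausts its intersection numbers
with the divisors. So it has a single transversal branch at each of these
points, and no other points on the divisors. Identify $S$ with the upper
half-plane so that $\infty$ lies over $p_0$. The zeros and poles of the
coordinates then give \eqref{phi}, uniquely up to translations and
positive dilations of $t$. The condition $\mu(p_0)=0$ says that
$\Log c\in\R n_0$. Dilations shift $\Log c$ by arbitrary multiples of
$n_0$, so exactly one of them makes $c\in\{\pm1\}^2$. Then
$\rho(\varphi(a_l))=\pm\rho_l(a)$, which gives the equations.

Conversely, a solution defines a map $\varphi$ whose square passes through
$\PP$. Only $t=\infty$ lies over $p_0$, and $\varphi$ is transversal to
the divisor there. So $\varphi$ is birational onto a curve with Newton
polygon $\Delta$.
\end{proof}

The four values of $c$ cancel the factor $\frac14$ in $R_\Delta$.

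Let $U\subset V$ consist of the $\mu$ such that, for non-empty
$J,K\subset I$,
\begin{itemize}
\item[(U1)] $\mu_J\ne0$ if $n_J=0$;
\item[(U2)] $\mu_Jn_K\ne\mu_Kn_J$ if $J\cap K=\emptyset$, $K\ne\bar J$,
and $n_J,n_K$ are non-zero and parallel.
\end{itemize}
For $u\in\C^I$ we have the implication
\begin{equation}\label{star}
\textstyle\sum u_jn_j=0\ \text{ and }\ \sum u_j\mu_j\equiv0\text{ on }V
\quad\Longrightarrow\quad u_j+u_{\bar j}=0\text{ for all }j.
\end{equation}
Indeed, the second hypothesis makes $u_j+u_{\bar j}$ a constant, and by
the first this constant times $n_I$ is zero. Each condition in (U1) and
(U2) reads $\sum u_j\mu_j\ne0$ for some $u$ with $\sum u_jn_j=0$ that
violates the conclusion of \eqref{star}. Hence \emph{$U$ is the complement
of finitely many hyperplanes through the origin}.

We call $\PP$ \emph{generic} if $\mu\in U$ and all the counted curves are
immersed.

\subsection{The sign as a Jacobian}
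The differential of $(\log\rho_l)_{l\in I}$ is a map $E\to E^*$. It is
given by the real symmetric form
$$H(u,w)=\sum_{j<l}\frac{\omega_{jl}}{a_l-a_j}(u_j-u_l)(w_j-w_l),$$
where the terms with $l=\bar j$ are omitted. So $\sign\det H$ is the local
degree of $(F,\theta)$.

We recall the theorem of Hermite and Hurwitz, see \cite{KN}. Let $f,g$ be
real polynomials with $\max(\deg f,\deg g)=d$. Their \emph{Bezoutian} is
the symmetric $d\times d$ matrix of coefficients of the polynomial
$$\frac{f(t)g(t')-g(t)f(t')}{t'-t}.$$
It is non-degenerate if and only if $f$ and $g$ are coprime. In that case
its signature is the degree of $g/f:\rp^1\to\rp^1$.

\begin{lem}\label{signs}
A curve $C$ from Lemma \ref{dict} is immersed if and only if $H$ is
non-degenerate, and then $\sigma(C)=\sign\det H$. Almost every $\PP$ is
generic.
\end{lem}

\begin{proof}
Put $u_j(t)=1/(t-a_j)$. The logarithmic derivative of $\varphi$ is
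$\gamma(t)=-\sum n_ju_j(t)$. We have $u_j-u_l=(a_j-a_l)u_ju_l$ and
$$u_j(t)u_l(t')-u_l(t)u_j(t')
=(t'-t)(a_j-a_l)\,u_j(t)u_l(t)u_j(t')u_l(t').$$
Therefore
\begin{equation}\label{bez}
H(u(t),u(t'))=-\frac{\gamma(t)\wedge\gamma(t')}{t'-t}.
\end{equation}
Let $P(t)=\prod(t-a_j)$. The map $\zeta\mapsto P\sum\zeta_ju_j$ identifies
$E^*$ with the real polynomials of degree at most $N-2$. By \eqref{bez} it
takes $H\in E^*\otimes E^*$ to minus the Bezoutian of $(f,g)=P\gamma$.
This pair has degree $N-1=m-2$, as $n_I\ne0$. Its common zeros are the
zeros of $\gamma$, that is, the critical points of $\varphi$. Finally,
$g/f$ is the logarithmic Gauss map. So $H$ is non-degenerate exactly for
immersed curves, and then it has $(m-2+\lrot(C))/2$ negative eigenvalues.

Write the semialgebraic set $\{\theta_l=\frac\pi2,\ l\in I_+\}\subset\MM$
as a finite union of manifolds. By Sard's theorem almost every $\mu$ is a
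regular value of $F$ on each of them. At a solution over such a $\mu$ the
image of $H:E\to E^*$ contains $V$. Suppose that $\gamma(t_0)=0$. The
vectors $u(t')$ span $E\otimes\C$, so by \eqref{bez} the vector $u(t_0)$
lies in the kernel of $H$. Hence it annihilates $V$. Now \eqref{star}
gives $u_j(t_0)=0$ for a real index $j$, which is absurd.
\end{proof}

From now on the $n_j=n_{\bar j}$ may be any non-zero integer vectors,
provided that $n_0=-n_I\ne0$ and that $I$ contains a real index.

\subsection{Properness}

\begin{lem}\label{proper}
The map $F:F^{-1}(U)\to U$ is proper.
\end{lem}

\begin{proof}
Take a sequence of points $a\in\MM$ with $F(a)\to\mu\in U$. Perturbing it
slightly, we may assume that the $a_j$ are distinct. Passing to a
subsequence, we may assume that each ratio of two distances $|a_j-a_l|$
converges in $[0,\infty]$.

Identify $J\subset I$ with $\{a_j\}_{j\in J}$. Call a non-empty $J$ a
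\emph{cluster} if $\diam J=o(\dist(J,I\smallsetminus J))$. This includes
$I$ and the singletons. Two clusters are nested or disjoint. If $|J|\ge2$,
the maximal proper subclusters of $J$, its \emph{children}, are the
classes of the relation $|a_j-a_l|=o(\diam J)$. Their mutual distances are
comparable to $\diam J$. Put
$$\xi_J=-\sum_{l\notin J}n_l\log\dist(a_l,J),$$
and for $|J|\ge2$ put $h_J=\log\diam J$ and $\eta_J=\xi_J-h_Jn_J$.

The terms of $\sum_{j\in J}F_j$ with both indices in $J$ cancel, so
\begin{equation}\label{c1}
\mu_J=n_J\wedge\xi_J+o(1).
\end{equation}
By (U1), $n_J\ne0$ for every cluster. If $K$ is a child of $J$, and $L$
runs over the other children, then
\begin{equation}\label{c2}
\xi_K=\xi_J-\sum_Ln_L\log\dist(K,L)+o(1)=\eta_J+h_Jn_K+O(1).
\end{equation}
For $|K|\ge2$ this gives
\begin{equation}\label{c3}
\eta_K-\eta_J=(h_J-h_K)n_K+O(1),\qquad h_J-h_K\to+\infty.
\end{equation}

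Call $J$ \emph{ordinary} if the vectors $n_K$ of its children span $\R^2$.
Then $\eta_J$ is bounded, since $n_K\wedge\eta_J=\mu_K+O(1)$ by \eqref{c1}
and \eqref{c2}. If instead these vectors are parallel, the same formulas
give $\mu_K=n_K\wedge\xi_J+o(1)$. Hence $\mu_Kn_L=\mu_Ln_K$ for any two
children. By (U2), $J$ then has just two children, $K$ and $\bar K$, and
we call it a \emph{double}.

A double is self-conjugate and contains no real index, and its children
are not self-conjugate. So $I$ is ordinary, and neither the parent nor a
child of a double is a double. Suppose that a cluster $K\ne I$ is
ordinary, and let $J$ be its parent. By \eqref{c3}, $\eta_J$ is unbounded,
so $J$ is a double. Its parent $J'$ is ordinary. But
$$\eta_K-\eta_{J'}=\big((h_J-h_K)+2(h_{J'}-h_J)\big)n_K+O(1)$$
is unbounded, a contradiction.

Thus each cluster other than $I$ is a singleton or a pair $\{j,\bar j\}$.
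Moreover $\eta_I=h_In_0$ is bounded. So all distances are bounded, and
those with $l\ne j,\bar j$ are bounded away from zero. Hence a subsequence
converges in $\MM$.
\end{proof}

Together with Lemma \ref{signs}, this shows that the generic
configurations form an open dense set.

\subsection{Proof of Theorem \ref{main} for positive configurations}
\label{s-pos}
Let all indices be real. Then $\MM$ is a union of open chambers $\MM_o$,
one for each order $o$ of the points $a_j$. On $\MM_o$ the function
$\kappa$ is a constant $k_o$. Write $F_o=F|_{\MM_o}$. By Lemma
\ref{proper} the degree $\deg_\mu F_o$ is defined and locally constant for
$\mu\in U$. Put
$$Z(\mu)=\sum_oq^{k_o}\deg_\mu F_o.$$
If the data come from a generic $\PP$ with $s=0$, then
$R_\Delta(\PP)=Z(\mu)$ by Proposition \ref{kappa} and Lemmas \ref{dict}
and \ref{signs}.

\smallskip\noindent\emph{Trees.}
Let $T$ be a rooted binary tree with set of leaves $I$, drawn with the
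root at the top. Write $\vee$ for the lowest common ancestor. Assign a
real number $h_v$ to each of the $N-1$ vertices, and define the linear map
$\Lambda_T:\R^{N-1}\to V$ by
$$\Lambda_T(h)_l=\sum_{j\ne l}\omega_{jl}h_{j\vee l}.$$
Let $C_T$ be the cone on which $h$ weakly increases towards the root.

For $h\in C_T$ place each vertex $v$ at $\eta_v=-\sum_jh_{j\vee v}n_j$. If
$w$ is the parent of $v$ and $J$ is the set of leaves below $v$, then
$\eta_v-\eta_w=(h_w-h_v)n_J$. The top vertex $v$ lies at $h_vn_0$.
Attaching the leaves, with leaf $0$ at the top, we get a tropical curve
with momenta $\mu_0=0$ and $\mu=\Lambda_T(h)$. Every tropical curve with
$\mu_0=0$ arises in this way. Indeed, balancing determines its velocities,
while the top vertex and the edge lengths determine $h$. Curves that are
not trivalent come from $\partial C_T$.

A \emph{planar structure} on $T$ orders the two branches below each vertex
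$v$. Let $J_v,K_v$ be their sets of leaves, and put
$$\omega_v=\sum_{j\in J_v,\ l\in K_v}\omega_{jl}=n_{J_v}\wedge n_{K_v}.$$
Then $m(v)=|\omega_v|$. Exchanging the branches at $v$ changes the sign of
$\omega_v$ only. A planar structure induces an order $o$ of the leaves,
and $k_o=\frac12\sum_v\omega_v$.

If $\mu=\Lambda_T(h)$, then $\mu_{J_v}=n_{J_v}\wedge\eta_v$ and
$\mu_{K_v}=n_{K_v}\wedge\eta_v$. By (U1) and (U2),
\begin{equation}\label{flat}
\text{the image of $\Lambda_T$ misses $U$ if some $\omega_v$ vanishes.}
\end{equation}
Let $U^*=U\smallsetminus\bigcup_T\Lambda_T(\partial C_T)$. This is an open
dense cone in $V$.

\smallskip\noindent\emph{The piecewise linear map.}
Fix $o$ and renumber so that $a_1<\dots<a_N$. The coordinates on $V$ dual
to the gaps $a_{g+1}-a_g=e^{h_g}$ are $y_g=\mu_{g+1}+\dots+\mu_N$. In the
coordinates $h$ and $y$ the map $F_o$ is \eqref{intro}. So it lies within
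a bounded distance $B$ of the map $\ftrop_o:\R^{N-1}\to V$ given by
$$y_g=\sum_{j\le g<l}\omega_{jl}\max(h_j,\dots,h_{l-1}).$$

For a planar tree with order $o$, identify the gap $g$ with the vertex
$g\vee(g+1)$. The cones $C_T$ of these trees subdivide $\R^{N-1}$: the
largest gap is the top vertex, and so on recursively on both sides of it.
On $C_T$ we have $\max(h_j,\dots,h_{l-1})=h_{j\vee l}$, so
$\ftrop_o=\Lambda_T$. Here $y_g$ involves only $h_g$, with coefficient
$\omega_g$, and the $h_v$ with $v$ above $g$. So $\Lambda_T$ is triangular
and $\det\Lambda_T=\prod_v\omega_v$. In particular, for $\mu\in U^*$ each
tree carries at most one tropical curve with momenta $\mu$, and this curve
is trivalent.

Summing over the $2^{N-1}$ planar structures of each tree, we get for
$\mu\in U^*$
\begin{equation}\label{W}
\sum_oq^{k_o}\deg_\mu\ftrop_o=
\sum_{T:\ \mu\in\Lambda_T(C_T)}\ \prod_v
\sign(\omega_v)\,(q^{\omega_v/2}-q^{-\omega_v/2}).
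\end{equation}
Denote this by $W(\mu)$. The right-hand side is
$(q^{\frac12}-q^{-\frac12})^{N-1}\ntrop$.

\smallskip\noindent\emph{The two maps have the same degree.}
Let $\mu\in U^*$. For large $\tau>0$ the closed ball of radius $B$ about
$\tau\mu$ lies in $U$. Its preimage under $\ftrop_o$ is compact, since by
\eqref{flat} only invertible maps $\Lambda_T$ reach it. This preimage
contains all solutions of $(1-\epsilon)F_o+\epsilon\ftrop_o=\tau\mu$ with
$0\le\epsilon\le1$. The ray through $\mu$ stays in $U$, and $\ftrop_o$ is
positively homogeneous. Hence
$$\deg_\mu F_o=\deg_{\tau\mu}F_o=\deg_{\tau\mu}\ftrop_o
=\deg_\mu\ftrop_o.$$
So $Z=W$ on $U^*$.

\smallskip\noindent\emph{The function $W$ is constant.}
In the definition of $\ftrop_o$ and $\Lambda_T$ replace $\omega$ by a
nearby real skew-symmetric matrix $\omega'$ such that $\omega'_v\ne0$ for
all vertices of all trees. Keep the old exponents $k_o$. The new piecewise
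linear maps are invertible on every cone. So they are proper, and their
degrees do not depend on the value. The computation that gave \eqref{W}
now shows that
$$\sum_{T:\ \mu'\in\Lambda'_T(C_T)}\ \prod_v
\sign(\omega'_v)\,(q^{\omega_v/2}-q^{-\omega_v/2})$$
is the same for all generic $\mu'\in V$.

Let $(\omega',\mu')$ be close to $(\omega,\mu)$, where $\mu\in U^*$. A
tree with some $\omega_v=0$ contributes zero to this sum. For any other
tree $\sign\omega'_v=\sign\omega_v$, and $\mu'\in\Lambda'_T(C_T)$ if and
only if $\mu\in\Lambda_T(C_T)$. So the sum equals $W(\mu)$. One $\omega'$
serves for any two given points of $U^*$, hence $W$ is constant.

Thus $\ntrop$ does not depend on the generic momenta. Since $Z$ is locally
constant on $U$,
\begin{equation}\label{Zreal}
Z(\mu)=(q^{\frac12}-q^{-\frac12})^{N-1}\ntrop
\qquad\text{for all }\mu\in U.
\end{equation}
This proves the first assertion of the theorem, and the formula for $s=0$.
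\qed

\subsection{Proof of Theorem \ref{main} with negative points}
The function $\kappa$ is continuous on $\MM$, and
\begin{equation}\label{dk}
d\kappa+\frac2\pi\sum_{l\in I_+}d\theta_l=0.
\end{equation}
To see this, take two different orbits $\{j,\bar j\}$ and $\{l,\bar l\}$,
and let $e\in\{1,2,4\}$ be the product of their sizes. They contribute
$-\frac e\pi\omega_{jl}\,d\psi_{jl}$ to $d\kappa$, and
$\frac e2\omega_{jl}\,d\psi_{jl}$ to $\sum d\theta_l$. (For $e=1$ both are
zero. For $e=4$ the terms with $\arg(b_l-b_j)$ cancel.)

On the open set where all $\theta_l$, $l\in I_+$, are non-zero, take
$\theta_l\in(0,\pi)$ and put
\begin{equation}\label{kshift}
k=\kappa+\frac2\pi\sum_{l\in I_+}\Big(\theta_l-\frac\pi2\Big).
\end{equation}
By \eqref{dk} this function is locally constant. By Lemma \ref{proper} the
map $(F,\theta)$ is proper over $U\times(0,\pi)^s$. Let $Z(\mu)$ be the
sum of its degrees at $(\mu,\theta^*)$ on the level sets of $k$, with
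weights $q^k$. It is locally constant in $\mu\in U$ and independent of
$\theta^*\in(0,\pi)^s$. For $s=0$ it is the function of Section
\ref{s-pos}. Taking all $\theta_l^*=\frac\pi2$, we get
$R_\Delta(\PP)=Z(\mu)$ for generic $\PP$, as before.

Fix $l\in I_+$. Merge $l$ and $\bar l$ into one real index with vector
$2n_l$ and momentum $2\mu_l$, and mark the new objects with a prime. This
identifies $V$ with $V'$, and $U$ with a subset of $U'$. The face
$\{\Im a_l=0\}$ of $\MM$ is $\MM'$. On it $\kappa$ restricts to $\kappa'$,
and $\Phi=(F,(\theta_j)_{j\ne l})$ restricts to $(F',\theta')$.

\begin{lem}\label{merge}
For $\mu\in U$ we have $(q^{-1}-q)Z(\mu)=Z'(\mu)$.
\end{lem}

\begin{proof}
Both sides are locally constant, so we may take $(\mu,\theta^*)$ generic.
By Sard's theorem and Lemma \ref{proper}, the fiber
$$Y=\{F=\mu,\ \theta_j=\theta_j^*\text{ for }j\in I_+\smallsetminus\{l\}\}$$
of $\Phi$ is a compact 1-manifold. Its boundary is $Y\cap\MM'$, the set
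counted by $Z'$. The set counted by $Z$ consists of the points of $Y$
where $\theta_l$ crosses $\theta_l^*$.

We have $E=\R\oplus E'$, with first coordinate $\Im a_l$. The dual
coordinate on $E^*$ is $-2\Im\zeta_l$. So a point counted by $Z$ has the
sign of the Jacobian of $(-\theta_l,\Phi)$. A point counted by $Z'$ has
the sign of the Jacobian of $(\Im a_l,\Phi)$. Orient $Y$ so that a
function $f$ increases where the Jacobian of $(f,\Phi)$ is positive. Then
the arcs of $Y$ start at the boundary points of sign $+1$ and end at those
of sign $-1$. The crossings of sign $+1$ are those where $\theta_l$
decreases.

Let $\tilde\theta_l$ be the representative of $\theta_l$ in
$(\theta_l^*-\pi,\theta_l^*]$. On $Y$ put
$$\tilde k=\kappa+\frac2\pi\tilde\theta_l
+\frac2\pi\sum_{j\in I_+\smallsetminus\{l\}}\Big(\theta_j^*-\frac\pi2\Big).$$
By \eqref{dk} it is constant between crossings. On $\partial Y$ it equals
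$k'$. At a crossing of sign $+1$ it jumps from $k-1$ to $k+1$, and at a
crossing of sign $-1$ from $k+1$ to $k-1$. So the jumps of $q^{\tilde k}$
along $Y$ add up to $(q-q^{-1})Z$. They also add up to the sum of its
final values minus the sum of its initial values, which is $-Z'$.
\end{proof}

Apply Lemma \ref{merge} $s$ times. All indices become real, and the $m-s$
vectors, including $n_0$, become those defining
$\ntrop_{\Delta,\lambda}$. By \eqref{Zreal},
$$(q^{-1}-q)^sR_\Delta(\PP)
=(q^{\frac12}-q^{-\frac12})^{m-s-2}\ntrop_{\Delta,\lambda}.$$
This completes the proof of Theorem \ref{main}. \qed

\end{document}
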